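\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\kl}[2]{\mathsf{D}_{\mathsf{KL}}(#1\|#2)}
\newcommand{\fdiv}[2]{\mathsf{D}_{f}(#1\|#2)}
\newcommand{\chisq}[2]{\chi^2(#1\|#2)}
\newcommand{\helsq}[2]{\mathsf{H}^2(#1,#2)}
\newcommand{\tv}[2]{\|#1-#2\|_{\mathsf{TV}}}
\newcommand{\wto}{\overset{w}{\longrightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{An Elementary Proof of the Limit Theorems for $f$-Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sreekumar, Goldfeld, and Kato derived the one- and two-sample limit laws of plug-in estimates of the Kullback-Leibler (KL) divergence from weak convergence of the estimated densities, under both the null and the alternative. Their proof rests on second order Hadamard differentiability and the functional delta method. We give a short proof that uses neither. The inequality $\log z\le z-1$ bounds the linearization error of the KL integrand by a quadratic form, globally and without a lower bound on the densities. Under the alternative, the continuous mapping theorem then finishes the proof. Under the null, one truncation step is added. The same argument gives their theorems for the $\chi^2$ divergence and the squared Hellinger distance, and the truncation step gives the one for total variation. Several of the original assumptions turn out to be unnecessary.
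\end{abstract}

\section{Introduction}

Confidence intervals and tests based on an estimated $f$-divergence require the law of the estimation error, and not only its size. Given estimates $\mu_n,\nu_n$ of probability measures $\mu,\nu$, one therefore looks for a rate $r_n\to\infty$ and a random variable $G$ with
\[
r_n\big(\fdiv{\mu_n}{\nu_n}-\fdiv{\mu}{\nu}\big)\dto G.
\]
When $\mu=\nu$ and $f$ is smooth, the first order term vanishes and $r_n^2$ takes the place of $r_n$. On a finite alphabet, such statements follow from the ordinary delta method. On a general space they are more delicate. The estimated densities typically converge only in an $L^2$ sense, so they may come arbitrarily close to zero, where the derivatives of the integrand are unbounded.

Sreekumar, Goldfeld, and Kato \cite{SGK} resolved this problem for arbitrary estimators whose errors converge weakly in suitable weighted $L^2$ spaces. Their principal limit theorem \cite[Theorem 2]{SGK} concerns the Kullback-Leibler (KL) divergence. It is accompanied by theorems for the $\chi^2$ divergence, the squared Hellinger ($\mathsf H^2$) distance, and the total variation (TV) distance \cite[Theorems 3--5]{SGK}. The proof expands the integrand by the bivariate Taylor formula, extends the expansion to the boundary of the quadrant, and passes to the limit in the integral remainders along subsequences by Vitali's theorem. This yields two Hadamard derivatives on a tangent cone, which are inserted into the first and second order functional delta methods.

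This paper proves these four theorems directly. For the KL divergence, let $x,y,p$ be the values of the $\nu$-densities of $\mu_n,\nu_n,\mu$ at a point, and let $u=x-p$ and $v=y-1$ be the errors. The difference between $x\log(x/y)$ and its linearization at $(p,1)$ is explicit, and $\log z\le z-1$ gives
\begin{equation}\label{eq:key}
0\le x\log\frac{x}{py}-x+py\le \frac{u^2}{p}-uv+\frac{x}{y}\,v^2 .
\end{equation}
The hypotheses say that the integral of the right-hand side is of order $r_n^{-2}$. Under the alternative, nothing more is needed. Under the null, we use the quadratic approximation of $f$ at the single point $1$ where the errors are small, and \eqref{eq:key} shows that the rest of the space is negligible.

The direct proof also gives somewhat more. The one-sample theorems become special cases of the two-sample ones. The extra moment assumptions on the likelihood ratio in \cite{SGK} disappear, as do the density envelopes for the $\mathsf H^2$ distance. The envelope needed for the KL and $\chi^2$ divergences may fail with vanishing probability, with no condition on the limit law.

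\subsection{Related Work}

The limit laws, the use of weighted $L^2$ spaces, and the likelihood ratio envelope below are due to \cite{SGK}. That paper already treats the one-sample $\chi^2$ cases and the TV null by the continuous mapping theorem, as \cite{GK} did for Gaussian-smoothed empirical measures under the one-sample null. Our argument for the TV alternative is a direct version of the Lipschitz argument in \cite{SGK}. The closest later work that we know is by Sreekumar and Berta \cite{SB}, who treat quantum divergences through operator Taylor expansions and uniform integrability of the remainders. Their results recover the finite-alphabet case of the KL theorem, while their infinite-dimensional theorem assumes convergence in different norms.

The individual ingredients of our proof are classical. The middle term of \eqref{eq:key} is a Bregman divergence \cite{Bregman}, and estimating logarithms by $\log z\le z-1$ is the usual way of bounding the KL divergence by the $\chi^2$ divergence. The local equivalence of smooth $f$-divergences with $\chi^2$ is well known \cite{CS,PW}. Linear expansions with quadratic remainders are standard in divergence estimation for densities bounded above and below \cite{KKPW}. Controlling the KL divergence by a quadratic distance through conditions on large likelihood ratios is studied in \cite{SV,Kaji}. Our truncation step is a form of uniform integrability, proved by the familiar device of fixing a cutoff before taking limits \cite[Section 3]{Bill}. What we add is the observation that the global bounds in Lemma~\ref{lem:rem} fit the norms of \cite{SGK} and replace the differentiability theory there.

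\subsection{Organization}

Section~\ref{sec:back} fixes notation and recalls the standard facts that we use. Section~\ref{sec:frame} states the remainder bounds and their probabilistic consequence. Section~\ref{sec:limit} states the limit theorems and compares their hypotheses with those of \cite{SGK}. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} concludes. The appendix, which is not used elsewhere, revisits Hadamard differentiability.

\section{Background and Preliminaries}\label{sec:back}

\subsection{Notation}

Let $\fS$ be a space with a countably generated $\sigma$-field and a $\sigma$-finite measure $\rho$. All measures considered are absolutely continuous with respect to $\rho$, and $p_\mu=d\mu/d\rho$. Integrals are over $\fS$ unless indicated otherwise, and relations between densities hold $\rho$-almost everywhere (a.e.). For a measurable weight $w:\fS\to(0,\infty)$, the space $L^2(w)$ has norm $\|h\|_{2,w}=(\int h^2w\,d\rho)^{1/2}$. We write $a_+=\max(a,0)$ and set $0/0=0$ and $0\log 0=0$.

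Throughout, $\mu,\nu$ are probability measures, $\mu_n,\nu_n$ are random probability measures, and $0<r_n\to\infty$. We take jointly measurable versions of the random densities, so the integrals below are random variables. Weak convergence of Borel random elements is denoted by $\wto$, and by $\dto$ on the real line. A statement holds \emph{with high probability} (w.h.p.) if it holds on events whose probabilities tend to one. An estimated divergence is allowed to be infinite outside these events.

\subsection{$f$-Divergences}

For a convex $f:[0,\infty)\to\mathbb R$ with $f(1)=0$, let
\[
\fdiv{\mu}{\nu}=\int\phi_f(p_\mu,p_\nu)\,d\rho,\qquad \phi_f(x,y)=yf(x/y)\quad(y>0),
\]
with $\phi_f(0,0)=0$ and $\phi_f(x,0)=x\lim_{t\to\infty}f(t)/t$ for $x>0$. The value does not depend on $\rho$. The KL divergence, the $\chi^2$ divergence, and the $\mathsf H^2$ distance correspond to
\[
f(t)=t\log t-t+1,\qquad f(t)=(t-1)^2,\qquad f(t)=(\sqrt t-1)^2 .
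\]
These satisfy $f'(1)=0$, and $f''(1)$ equals $1$, $2$, and $1/2$, respectively. Since densities integrate to one,
\begin{equation}\label{eq:forms}
\kl{\mu}{\nu}=\int p_\mu\log\frac{p_\mu}{p_\nu}\,d\rho,\qquad
\chisq{\mu}{\nu}=\int\frac{p_\mu^2}{p_\nu}\,d\rho-1,\qquad
\helsq{\mu}{\nu}=2-2\int\sqrt{p_\mu p_\nu}\,d\rho,
\end{equation}
where $\mu\ll\nu$ in the first two formulas. The TV distance is $\tv{\mu}{\nu}=\frac12\int|p_\mu-p_\nu|\,d\rho$.

\subsection{Weak Convergence}

We use three textbook facts \cite[Sections 2 and 3]{Bill}. Suppose that $Z_n\wto Z$ in a metric space.
\begin{enumerate}[(a)]
\item (Continuous mapping) $T(Z_n)\wto T(Z)$ for every continuous map $T$ into a metric space.
\item (Portmanteau) $\limsup_n\PP(Z_n\in F)\le\PP(Z\in F)$ for every closed set $F$. In particular, a real sequence that converges in distribution is $O_\PP(1)$.
\item (Slutsky) If the $Z_n$ are real and $Z_n'=Z_n+o_\PP(1)$, then $Z_n'\dto Z$.
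\end{enumerate}

\section{Quadratic Remainder Framework for $f$-Divergences}\label{sec:frame}

The first lemma is about real numbers. It bounds the error made in linearizing each integrand of \eqref{eq:forms} at a point $(p,s)$.

\begin{lemma}[Remainder bounds]\label{lem:rem}
Let $x,y,p,s\ge0$, $u=x-p$, and $v=y-s$. In Parts (i) and (ii), let $s=1$, suppose that $x=0$ if $y=0$, and put $t=x/y$.
\begin{enumerate}[(i)]
\item If $p>0$, then
\[
x\log\frac xy=p\log p+u(1+\log p)-pv+R,\qquad 0\le R\le\frac{u^2}{p}-uv+tv^2 .
\]
\item For every $p\ge0$,
\[
\frac{x^2}{y}=p^2+2pu-p^2v+R,\qquad 0\le R\le 2u^2+(p^2+t^2)v^2 .
\]
\item If $p,s>0$, then
\[
-2\sqrt{xy}=-2\sqrt{ps}-u\sqrt{\frac sp}-v\sqrt{\frac ps}+R,\qquad 0\le R\le2\sqrt{ps}\,\Big(\frac{u^2}{p^2}+\frac{v^2}{s^2}\Big).
\]
\end{enumerate}
When $p=s=1$, each remainder $R$ equals $\phi_f(x,y)$ for the corresponding $f$.
\end{lemma}

The second lemma says that a weakly convergent sequence in $L^1$ has little mass above a diverging level.

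\begin{lemma}[Truncation]\label{lem:trunc}
Let $W_n\wto W$ in $L^1(\rho)$, let $g:\fS\to(0,\infty]$ be measurable, and let $a_n\to\infty$. Then $\int(|W_n|-a_ng)_+\,d\rho=o_\PP(1)$.
\end{lemma}

Denote the estimation errors by $u_n=p_{\mu_n}-p_\mu$ and $v_n=p_{\nu_n}-p_\nu$. The basic hypothesis, for given weights $w_1,w_2$, is
\begin{equation}\label{eq:conv}
(r_nu_n,\,r_nv_n)\wto(B_1,B_2)\quad\text{in }L^2(w_1)\times L^2(w_2).
\end{equation}
We measure the pointwise size of the errors by $e_n=w_1u_n^2+w_2v_n^2$. A remainder bounded by a multiple of $e_n$ is all that is needed for a limit law.

\begin{prop}\label{prop:main}
Assume \eqref{eq:conv}, and let $C$ be a constant.
\begin{enumerate}[(i)]
\item Let $\Lambda$ be a continuous linear functional on $L^2(w_1)\times L^2(w_2)$. If the random variables $\Delta_n$ satisfy $|\Delta_n-\Lambda(u_n,v_n)|\le C\int e_n\,d\rho$ w.h.p., then $r_n\Delta_n\dto\Lambda(B_1,B_2)$.
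\item Let $\mu=\nu=\rho$ and $w_1,w_2\ge1$, and let $f$ be twice differentiable at $1$ with $f'(1)=0$. If $\phi_f(p_{\mu_n},p_{\nu_n})\le Ce_n$ a.e., w.h.p., then
\[
r_n^2\,\fdiv{\mu_n}{\nu_n}\dto\frac{f''(1)}2\int(B_1-B_2)^2\,d\mu .
\]
\end{enumerate}
\end{prop}

\section{Limit Distributions for $f$-Divergences}\label{sec:limit}

Each result is stated for two samples. The \emph{one-sample} case is $\nu_n=\nu$, where $B_2=0$ and \eqref{eq:conv} reduces to $r_nu_n\wto B_1$ in $L^2(w_1)$.

For the KL and $\chi^2$ divergences we take $\rho=\nu$ and assume that, for some measurable $q:\fS\to[0,\infty)$,\footnote{Allowing $q=\infty$ on a set adds nothing. The weights below would force $v_n=0$ on that set, and $q$ could be reset to zero there.}
\begin{equation}\label{eq:env}
p_{\mu_n}\le q\,p_{\nu_n}\quad\text{a.e. on }\{p_{\nu_n}\ne1\},\quad\text{w.h.p.}
\end{equation}
In the one-sample case this is vacuous, and we take $q=0$. In the two-sample case it follows from the assumption of \cite{SGK} that $\mu_n\ll\nu_n$ and $p_{\mu_n}/p_{\nu_n}\le q$ almost surely.

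\subsection{KL divergence}

\begin{theorem}[Limit distribution for KL divergence]\label{thm:kl}
Let $\rho=\nu$ and assume \eqref{eq:env}.
\begin{enumerate}[(i)]
\item (Null) If $\mu=\nu$ and \eqref{eq:conv} holds with $w_1=1$ and $w_2=1+q$, then
\[
r_n^2\,\kl{\mu_n}{\nu_n}\dto\frac12\int(B_1-B_2)^2\,d\mu .
\]
\item (Alternative) Let $\mu_n\ll\mu\ll\nu$, $\kl{\mu}{\nu}<\infty$, and $A=\{p_\mu>0\}$. If \eqref{eq:conv} holds with $w_1=1+\ind_A/p_\mu$ and $w_2=1+p_\mu+q$, then
\[
r_n\big(\kl{\mu_n}{\nu_n}-\kl{\mu}{\nu}\big)\dto\int_AB_1\log p_\mu\,d\nu-\int_AB_2\,d\mu .
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:kl} contains all four parts of \cite[Theorem 2]{SGK}, with the same weights and limits. Parts (i) and (ii) there are the one-sample cases, and Parts (iii) and (iv) are the two-sample cases. The further assumptions made there, namely $\ind_A\log p_\mu\in L^2(\nu)$, $p_\mu\in L^2(\nu)$, and almost sure finiteness of the estimated divergence, are not needed.

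\begin{remark}[The envelope]
In \cite[Remark 1]{SGK}, the envelope is allowed to fail with vanishing probability under a continuity assumption on $(B_1,B_2)$, by means of a generalized continuous mapping theorem. Here this relaxation is part of \eqref{eq:env} and costs nothing.

The envelope cannot simply be omitted. Let $\mu_n=\mu=\nu$ be uniform on $[0,1]$ and $a_n=r_n^{-3}$. Let $p_{\nu_n}$ equal $e^{-1/a_n}$ on $[0,a_n]$ and a constant, necessarily $1+O(a_n)$, elsewhere. Then $r_nv_n\to0$ in $L^2(\mu)$, but $\kl{\mu_n}{\nu_n}\to1$.
\end{remark}

\subsection{$\chi^2$ divergence}

\begin{theorem}[Limit distribution for $\chi^2$ divergence]\label{thm:chi}
Let $\rho=\nu$ and assume \eqref{eq:env}.
\begin{enumerate}[(i)]
\item (Null) If $\mu=\nu$ and \eqref{eq:conv} holds with $w_1=1$ and $w_2=1+q^2$, then
\[
r_n^2\,\chisq{\mu_n}{\nu_n}\dto\int(B_1-B_2)^2\,d\mu .
\]
\item (Alternative) If $\chisq{\mu}{\nu}<\infty$ and \eqref{eq:conv} holds with $w_1=1$ and $w_2=1+p_\mu^2+q^2$, then
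\[
r_n\big(\chisq{\mu_n}{\nu_n}-\chisq{\mu}{\nu}\big)\dto2\int B_1\,d\mu-\int B_2\,p_\mu\,d\mu .
\]
\end{enumerate}
\end{theorem}

These weights are no larger than those of \cite[Theorem 3]{SGK}. Since decreasing the weights preserves \eqref{eq:conv}, that theorem follows. Its two-sample assumptions $p_\mu\in L^4(\nu)$ and $\mu_n\ll\mu$ under the alternative are not needed.

\subsection{$\mathsf H^2$ distance}

\begin{theorem}[Limit distribution for $\mathsf H^2$ distance]\label{thm:hel}
Let $p_\mu,p_\nu>0$, and assume \eqref{eq:conv} with $w_1=p_\nu^{1/2}p_\mu^{-3/2}$ and $w_2=p_\mu^{1/2}p_\nu^{-3/2}$.
\begin{enumerate}[(i)]
\item (Null) If $\mu=\nu$, then
\[
r_n^2\,\helsq{\mu_n}{\nu_n}\dto\frac14\int\frac{(B_1-B_2)^2}{p_\mu}\,d\rho .
\]
\item (Alternative) In general,
\[
r_n\big(\helsq{\mu_n}{\nu_n}-\helsq{\mu}{\nu}\big)\dto-\int B_1\sqrt{\frac{p_\nu}{p_\mu}}\,d\rho-\int B_2\sqrt{\frac{p_\mu}{p_\nu}}\,d\rho .
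\]
\end{enumerate}
\end{theorem}

The weights are again no larger than those of \cite[Theorem 4]{SGK}, which therefore follows. We do not need $\rho$ to be finite, the ratios $p_\mu/p_\nu$ and $p_\nu/p_\mu$ to be integrable, or the estimated densities to have envelopes.

\subsection{TV distance}

\begin{theorem}[Limit distribution for TV distance]\label{thm:tv}
Let $Q=\{p_\mu=p_\nu\}$. If $r_n(u_n-v_n)\wto B$ in $L^1(\rho)$, then
\[
r_n\big(\tv{\mu_n}{\nu_n}-\tv{\mu}{\nu}\big)\dto\frac12\int_Q|B|\,d\rho+\frac12\int_{\fS\setminus Q}\sgn(p_\mu-p_\nu)\,B\,d\rho .
\]
\end{theorem}

This is \cite[Theorem 5]{SGK}. It covers both the null and the alternative.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:frame}}

\subsubsection{Proof of Lemma \ref{lem:rem}}
In Parts (i) and (ii) we have $x=ty$, and hence $t-p=u-tv$.

\medskip\noindent\textbf{Part (i):} If $x=0$, then $t=0$ and $R=py=u^2/p-uv$. If $x>0$, then
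\[
R=x\log\frac xp+x\log\frac1y-x+py .
\]
The inequality $\log z\le z-1$ at $z=py/x$ gives $R\ge0$. At $z=x/p$ and $z=1/y$, it gives
\[
R\le\frac{xu}{p}-tv-x+py=\frac{u^2}{p}-(t-p)v=\frac{u^2}{p}-uv+tv^2 .
\]

\noindent\textbf{Part (ii):} Here $R=y(t-p)^2\ge0$, and $y(t-p)=u-pv$. Therefore
\[
R=(u-pv)(u-tv)\le\tfrac12(u-pv)^2+\tfrac12(u-tv)^2\le2u^2+(p^2+t^2)v^2 .
\]

\noindent\textbf{Part (iii):} Here $R=\sqrt{ps}\,\big(\sqrt{x/p}-\sqrt{y/s}\big)^2$. Since $|\sqrt z-1|\le|z-1|$, the quantity being squared is at most $|u|/p+|v|/s$ in absolute value.

\medskip
The last claim follows by setting $p=s=1$ in these formulas for $R$.\hfill$\square$

\medskip
\subsubsection{Proof of Lemma \ref{lem:trunc}}
For $a>0$, the map $T_a(h)=\int(|h|-ag)_+\,d\rho$ is $1$-Lipschitz on $L^1(\rho)$. By dominated convergence, $T_a(h)$ decreases to $0$ as $a\to\infty$. For fixed $a,\epsilon>0$, the Portmanteau theorem gives
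\[
\limsup_n\PP\big(T_{a_n}(W_n)\ge\epsilon\big)\le\limsup_n\PP\big(T_a(W_n)\ge\epsilon\big)\le\PP\big(T_a(W)\ge\epsilon\big).
\]
The right-hand side tends to $0$ as $a\to\infty$.\hfill$\square$

\medskip
\subsubsection{Proof of Proposition \ref{prop:main}}
By the Cauchy-Schwarz inequality, $h\mapsto wh^2$ is continuous from $L^2(w)$ to $L^1(\rho)$. Hence $W_n:=r_n^2e_n$ converges weakly in $L^1(\rho)$, and $\int W_n\,d\rho=O_\PP(1)$.

\medskip\noindent\textbf{Part (i):} W.h.p., $r_n\Delta_n$ differs from $\Lambda(r_nu_n,r_nv_n)$ by at most $Cr_n^{-1}\int W_n\,d\rho=o_\PP(1)$. The continuous mapping theorem and Slutsky's lemma give the claim.

\medskip\noindent\textbf{Part (ii):} Let $c=f''(1)/2$ and $\phi_n=\phi_f(p_{\mu_n},p_{\nu_n})$. Since $f(t)=(c+o(1))(t-1)^2$ as $t\to1$,
\[
\phi_f(1+u,1+v)=(1+v)\,f\Big(1+\frac{u-v}{1+v}\Big)=(c+o(1))(u-v)^2\qquad\text{as }(u,v)\to0 .
\]
Also $(u_n-v_n)^2\le2(u_n^2+v_n^2)\le2e_n$. So for each $\epsilon>0$ there is a nonrandom $\delta>0$ such that $|\phi_n-c(u_n-v_n)^2|\le\epsilon e_n$ wherever $e_n\le2\delta$.

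Where $e_n>2\delta$, we have $e_n\le2(e_n-\delta)$. Moreover, w.h.p., both $\phi_n$ and $c(u_n-v_n)^2$ lie in $[0,C'e_n]$ a.e., with $C'=\max(C,2c)$. The two cases together give
\[
|\phi_n-c(u_n-v_n)^2|\le\epsilon e_n+2C'(e_n-\delta)_+ .
\]
Multiplying by $r_n^2$ and integrating, we obtain, w.h.p.,
\[
\Big|r_n^2\,\fdiv{\mu_n}{\nu_n}-c\int(r_nu_n-r_nv_n)^2\,d\mu\Big|\le\epsilon\int W_n\,d\mu+2C'\int(W_n-\delta r_n^2)_+\,d\mu .
\]
The last integral is $o_\PP(1)$ by Lemma~\ref{lem:trunc}. As $\int W_n\,d\mu=O_\PP(1)$ and $\epsilon$ is arbitrary, the left-hand side is $o_\PP(1)$. The continuous mapping theorem and Slutsky's lemma give the claim.\hfill$\square$

\subsection{Proofs for Section \ref{sec:limit}}

We apply Lemma~\ref{lem:rem} pointwise with $(x,y,p,s)=(p_{\mu_n},p_{\nu_n},p_\mu,p_\nu)$ and denote the remainder by $R_n$. We write $p$ and $s$ for $p_\mu$ and $p_\nu$, and $\Delta_n=\fdiv{\mu_n}{\nu_n}-\fdiv{\mu}{\nu}$. For Theorems~\ref{thm:kl} and~\ref{thm:chi}, we work on the event in \eqref{eq:env}. On that event, a.e., $x=0$ wherever $y=0$, and $t\le q$ wherever $v_n\ne0$.

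\medskip
\subsubsection{Proof of Theorem \ref{thm:kl}}
By Lemma~\ref{lem:rem}(i), wherever $p>0$,
\begin{equation}\label{eq:klR}
0\le R_n\le(1+1/p)\,u_n^2+(1+q)\,v_n^2 .
\end{equation}

\noindent\textbf{Part (i):} Here $p=1$, so $\phi_f(p_{\mu_n},p_{\nu_n})=R_n\le2e_n$. Apply Proposition~\ref{prop:main}(ii) with $f''(1)=1$.

\medskip\noindent\textbf{Part (ii):} Let $\Lambda(u,v)=\int_Au\log p\,d\nu-\int_Avp\,d\nu$. We have $|\log p|\le p^{1/2}+p^{-1/2}$ on $A$, and $\int p\,d\nu=\int d\nu=1$. The Cauchy-Schwarz inequality therefore shows that both integrals converge absolutely and that
\[
|\Lambda(u,v)|\le2\|u\|_{2,w_1}+\|v\|_{2,w_2}.
\]
Since $\mu_n\ll\mu$, both KL integrands in \eqref{eq:forms} vanish outside $A$, and $\int_Au_n\,d\nu=0$. Integrating the identity of Lemma~\ref{lem:rem}(i) over $A$ gives
\[
\Delta_n=\Lambda(u_n,v_n)+\int_AR_n\,d\nu .
\]
By \eqref{eq:klR}, $0\le R_n\le e_n$ on $A$. Apply Proposition~\ref{prop:main}(i).\hfill$\square$

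\medskip
\subsubsection{Proof of Theorem \ref{thm:chi}}
In both parts, Lemma~\ref{lem:rem}(ii) gives $0\le R_n\le2e_n$. Part (i) is then Proposition~\ref{prop:main}(ii) with $f''(1)=2$.

For Part (ii), let $\Lambda(u,v)=\int(2pu-p^2v)\,d\nu$. Since $\int p^2\,d\nu=1+\chisq{\mu}{\nu}<\infty$, the Cauchy-Schwarz inequality gives
\[
|\Lambda(u,v)|\le\Big(\int p^2\,d\nu\Big)^{1/2}\big(2\|u\|_{2,w_1}+\|v\|_{2,w_2}\big).
\]
By \eqref{eq:forms}, $\Delta_n=\Lambda(u_n,v_n)+\int R_n\,d\nu$. Apply Proposition~\ref{prop:main}(i).\hfill$\square$

\medskip
\subsubsection{Proof of Theorem \ref{thm:hel}}
Lemma~\ref{lem:rem}(iii) gives $0\le R_n\le2e_n$.

If $\mu=\nu=\rho$, Part (i) is Proposition~\ref{prop:main}(ii) with $f''(1)=1/2$. For general $\rho$, replace the reference measure by $\mu$. This divides all densities by $p$, and $h\mapsto h/p$ is an isometry from $L^2(1/p)$ onto $L^2(\mu)$. The limit is thus $\frac14\int(B_1/p-B_2/p)^2\,d\mu$, as claimed.

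For Part (ii), let $\Lambda(u,v)=-\int\big(u\sqrt{s/p}+v\sqrt{p/s}\big)\,d\rho$. Since $\int\sqrt{ps}\,d\rho\le1$, the Cauchy-Schwarz inequality gives $|\Lambda(u,v)|\le\|u\|_{2,w_1}+\|v\|_{2,w_2}$. By \eqref{eq:forms}, $\Delta_n=\Lambda(u_n,v_n)+\int R_n\,d\rho$. Apply Proposition~\ref{prop:main}(i).\hfill$\square$

\medskip
\subsubsection{Proof of Theorem \ref{thm:tv}}
For real $b\ne0$ and $h$,
\[
0\le|b+h|-|b|-h\sgn b=2(-h\sgn b-|b|)_+\le2(|h|-|b|)_+ .
\]
Let $H_n=r_n(u_n-v_n)$ and $\Lambda(h)=\int_Q|h|\,d\rho+\int_{\fS\setminus Q}h\sgn(p-s)\,d\rho$. Taking $b=r_n(p-s)$ and $h=H_n$ outside $Q$ gives
\[
0\le2r_n\big(\tv{\mu_n}{\nu_n}-\tv{\mu}{\nu}\big)-\Lambda(H_n)\le2\int_{\fS\setminus Q}\big(|H_n|-r_n|p-s|\big)_+\,d\rho .
\]
The right-hand side is $o_\PP(1)$ by Lemma~\ref{lem:trunc}, with $g=|p-s|$ outside $Q$ and $g=\infty$ on $Q$. The map $\Lambda$ is $1$-Lipschitz on $L^1(\rho)$, so the continuous mapping theorem and Slutsky's lemma complete the proof.\hfill$\square$

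\section{Concluding Remarks}\label{sec:concl}

The general limit theorems of \cite{SGK} follow from three scalar inequalities and a truncation lemma. For the smooth divergences, only two properties of the integrand were used: a global quadratic bound on its linearization error and, under the null, a second derivative of $f$ at $1$. Proposition~\ref{prop:main} applies to any other $f$-divergence for which such a bound is available.

We have not revisited the results of \cite{SGK} on Gaussian smoothing and privacy auditing. Theorems~\ref{thm:kl}--\ref{thm:tv} may be substituted wherever those results invoke the general limit theorems. It would be interesting to know how far the envelope \eqref{eq:env} can be weakened, since it is used there together with compactness of the supports in the two-sample Gaussian-smoothed KL theorem.

\appendix[Hadamard Differentiability]

The proofs above do not use the Hadamard derivatives computed in \cite[Proposition 1]{SGK}. For readers who want them, we record that a quadratic remainder bound also shortens that computation. The argument is a compressed form of the one in \cite{SGK}.

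Let $\phi$ be defined on $[0,\infty)^2$ and twice continuously differentiable on $(0,\infty)^2$. Let $g=(g_1,g_2)$ be a pair of positive measurable functions, and let $\psi_\alpha\ge0$ be measurable functions on $\fS$ indexed by multi-indices with $|\alpha|=2$. Put $w_1=1+\psi_{2,0}+\psi_{1,1}$ and $w_2=1+\psi_{0,2}+\psi_{1,1}$. Let $\Theta\subseteq L^2(w_1)\times L^2(w_2)$ contain $0$ and consist of pairs $\theta$ with $g+\theta\ge0$. We assume the following.
\begin{enumerate}[(a)]
\item For $\theta\in\Theta$, the function $\tau\mapsto\phi(g+\tau\theta)$ is a.e.\ left-continuous at $\tau=1$.
\item $\Lambda(h)=\int h\cdot\nabla\phi(g)\,d\rho$ is a continuous linear functional on the closed span of $\Theta$.
\item $\Phi(\theta)=\int\phi(g+\theta)\,d\rho$ is finite on $\Theta$.
\item There are $k_\alpha\in L^1[0,1]$ with $(1-\tau)|\theta^\alpha D^\alpha\phi(g+\tau\theta)|\le|\theta^\alpha|\,\psi_\alpha\,k_\alpha(\tau)$ a.e., for all $\theta\in\Theta$, $\tau\in[0,1)$, and $|\alpha|=2$.
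\end{enumerate}
Conditions (b)--(d) follow from Assumptions 2--4 of \cite{SGK}. Condition (a) replaces the boundary conditions imposed on $\phi$ there, whose role is to justify Taylor's formula up to $\tau=1$. It holds for the KL, $\chi^2$, and $\mathsf H^2$ integrands on the sets $\Theta$ used in \cite{SGK}.

\begin{prop}
If $t_n\downarrow0$, $t_nh_n\in\Theta$, and $h_n\to h$ in $L^2(w_1)\times L^2(w_2)$, then $\Lambda(h_n)\to\Lambda(h)$ and
\[
\Phi(t_nh_n)=\Phi(0)+t_n\Lambda(h_n)+\frac{t_n^2}2\int h^{\top}\nabla^2\phi(g)\,h\,d\rho+o(t_n^2).
\]
\end{prop}

\begin{proof}
The first claim is (b). Let $R(\theta)=\phi(g+\theta)-\phi(g)-\theta\cdot\nabla\phi(g)$ and $e(\theta)=w_1\theta_1^2+w_2\theta_2^2$. Apply Taylor's formula with integral remainder to $\tau\mapsto\phi(g+\tau\theta)$ on $[0,\tau_0]$, and let $\tau_0\uparrow1$. By (a), (d), and $2|\theta_1\theta_2|\le\theta_1^2+\theta_2^2$, there is a constant $C$ with $|R(\theta)|\le Ce(\theta)$ a.e.\ for every $\theta\in\Theta$.

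Every subsequence has a further subsequence along which $h_n\to h$ a.e. Along it, $t_n^{-2}R(t_nh_n)\to\frac12h^\top\nabla^2\phi(g)h$ a.e. These functions are dominated by $Ce(h_n)$, which converges to $Ce(h)$ both a.e.\ and in $L^1(\rho)$. The dominated convergence theorem remains valid for such convergent dominating functions \cite{Pratt}, so the integrals converge. The limit does not depend on the subsequence, which proves the expansion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGK}
S.~Sreekumar, Z.~Goldfeld, and K.~Kato, ``Limit distribution theory for $f$-divergences,'' \emph{IEEE Transactions on Information Theory}, vol.~70, no.~2, 2024. Numbering follows arXiv:2211.11184.

\bibitem{GK}
Z.~Goldfeld and K.~Kato, ``Limit distributions for smooth total variation and $\chi^2$-divergence in high dimensions,'' in \emph{Proceedings of the IEEE International Symposium on Information Theory}, 2020, pp.~2640--2645.

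\bibitem{SB}
S.~Sreekumar and M.~Berta, ``Limit distribution theory for quantum divergences,'' arXiv:2311.13694, 2023.

\bibitem{Bregman}
L.~M. Bregman, ``The relaxation method of finding the common point of convex sets and its application to the solution of problems in convex programming,'' \emph{USSR Computational Mathematics and Mathematical Physics}, vol.~7, no.~3, pp.~200--217, 1967.

\bibitem{CS}
I.~Csisz\'ar and P.~C. Shields, ``Information theory and statistics: A tutorial,'' \emph{Foundations and Trends in Communications and Information Theory}, vol.~1, no.~4, pp.~417--528, 2004.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

\bibitem{KKPW}
A.~Krishnamurthy, K.~Kandasamy, B.~P\'oczos, and L.~Wasserman, ``Nonparametric estimation of R\'enyi divergence and friends,'' arXiv:1402.2966, 2014.

\bibitem{SV}
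I.~Sason and S.~Verd\'u, ``$f$-divergence inequalities,'' \emph{IEEE Transactions on Information Theory}, vol.~62, no.~11, pp.~5973--6006, 2016.

\bibitem{Kaji}
T.~Kaji, ``The Hellinger bounds on the Kullback-Leibler divergence and the Bernstein norm,'' arXiv:2601.17860, 2026.

\bibitem{Bill}
P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd~ed. Wiley, 1999.

\bibitem{Pratt}
J.~W. Pratt, ``On interchanging limits and integrals,'' \emph{The Annals of Mathematical Statistics}, vol.~31, no.~1, pp.~74--77, 1960.

\end{thebibliography}
\end{document}
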